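\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that treeless NSOP$_{3}$ theories are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct combinatorial proof that a treeless theory with the tree property has SOP$_{3}$. This recovers the theorem of Kaplan, Ramsey, and Simon that treeless NSOP$_{3}$ theories with indiscernible triviality, and in particular binary NSOP$_{3}$ theories, are simple. The argument does not need indiscernible triviality, uses no independence relation, and avoids both of the equalities NSOP$_{1}$ = NSOP$_{2}$ and NSOP$_{2}$ = NSOP$_{3}$.
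\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Kaplan, Ramsey, and Simon defined the \emph{treeless theories} in \cite{KRS} as a common generalization of binary and stable theories. Their paper culminates in the theorem that a treeless NSOP$_{3}$ theory with indiscernible triviality is simple, so that, in particular, all binary NSOP$_{3}$ theories are simple \cite[Corollary 7.12]{KRS}. We prove this, for arbitrary treeless theories, by turning a witness to the tree property directly into a witness to SOP$_{3}$.

The original proof descends through the hierarchy in three steps. The step from NSOP$_{3}$ to NSOP$_{2}$ is \cite[Theorem 7.10]{KRS}. The step from NSOP$_{2}$ to NSOP$_{1}$ is Mutchnik's theorem \cite{Mut}. The step from NSOP$_{1}$ to simplicity \cite[Theorem 6.5]{KRS} combines a theory of generically stable partial types with the theory of Kim-independence \cite{KR20,KR21}; for binary theories, the latter suffices \cite[Theorem 6.8]{KRS}. Chernikov \cite{Che} has since found a short proof that NSOP$_{2}$ = NSOP$_{3}$ in general. This simplifies the first step and already removes the hypothesis of indiscernible triviality, but it leaves the other two steps in place. Our contribution is a single elementary argument replacing all three. It quotes only the extraction of indiscernible trees and arrays, and Shelah's classical reduction of the tree property to the case of pairwise inconsistent siblings.

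After fixing terminology in Section \ref{prelim section}, we show in Section \ref{array section} that, in a treeless theory, an indiscernible sequence which can be cut into the rows of an indiscernible array over a set $E$ must be an indiscernible sequence over $E$. In Section \ref{main section}, we obtain from the tree property an indiscernible sequence whose rows lie in pairwise disjoint instances of a formula. The result on arrays then lets us widen these instances, first to the right and then to the left, and the two resulting families witness SOP$_{3}$. Two ideas are borrowed from \cite{KRS}. Repeating a configuration at every node of a tree, in order to use indiscernibility of the leaves over the root, occurs in the proof of their Proposition 4.6. Moving instances of a formula along the leaves by automorphisms occurs in the proof of their Theorem 7.10. No result of \cite{KRS} is assumed.

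\section{Trees and arrays} \label{prelim section}

This section collects the definitions we need, together with the two extraction theorems. Throughout, $T$ is a complete theory with monster model $\mathbb{M}$, and the members of an indexed family are finite tuples of the same sort.

\subsection{Generalized indiscernibles}

\begin{defn}
Let $I$ and $J$ be structures in the same language.
\begin{enumerate}
\item A family $(a_{i})_{i \in I}$ is an \emph{$I$-indexed indiscernible} if $\tp(a_{\overline{\imath}})$ depends only on the quantifier-free type of the finite tuple $\overline{\imath}$.
\item A family $(b_{j})_{j \in J}$ is \emph{locally based} on $(a_{i})_{i \in I}$ if, whenever $\vDash \theta(b_{\overline{\jmath}})$, there is some $\overline{\imath}$ with the same quantifier-free type as $\overline{\jmath}$ such that $\vDash \theta(a_{\overline{\imath}})$.
\end{enumerate}
\end{defn}

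In (2), it follows that a formula true at \emph{all} index tuples of a given quantifier-free type in the old family is true at all such tuples in the new one.

Trees are structures in the language $L_{0} = \{\unlhd, \wedge, <_{lex}\}$ of the tree order, the meet, and the lexicographic order. The other index structures we use are linear orders with an equivalence relation whose classes are convex. We call the quantifier-free type of a finite tuple in such a structure its \emph{shape}. There are two examples to keep in mind:
\begin{itemize}
\item For infinite $I \subseteq \Z$, we order $I \times \omega$ lexicographically and take the classes to be the rows $\{i\} \times \omega$. Every shape occurs in this structure.
\item For a node $\nu$ of a tree, we order $U_{\nu} = \{\eta : \nu \lhd \eta\}$ by $<_{lex}$ and declare $\eta$ and $\eta'$ equivalent if $\nu \lhd \eta \wedge \eta'$. In $\omega^{<\omega}$, the classes are the cones $\{\eta : \nu^{\frown}\langle i \rangle \unlhd \eta\}$. Note that the shape of $\overline{\eta}$ in $U_{\nu}$ is determined by the quantifier-free $L_{0}$-type of $(\nu,\overline{\eta})$.
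\end{itemize}

A family $(a_{s})_{s \in I \times \omega}$ is an \emph{indiscernible array} over $E$ if $\tp(a_{\overline{s}}/E)$ depends only on the shape of $\overline{s}$. It is an \emph{indiscernible sequence} over $E$ if this type depends only on the order type of $\overline{s}$. When $E$ is not mentioned, it is empty. We write $A_{k}$ for the row $(a_{k,j})_{j<\omega}$, and $A_{\geq k}$ and $A_{\leq k}$ for the subfamilies formed by the indicated rows.

\begin{fact} \label{modeling} \cite[Theorem 16]{TT}, \cite[Theorem 5.5]{KKS}
Let $I$ be either the $L_{0}$-structure $\omega^{<\omega}$ or the structure $\Z \times \omega$ above, and let $J$ have the same age as $I$. For every family $(a_{i})_{i \in I}$, there is a $J$-indexed indiscernible locally based on it.
\end{fact}

The references treat $I = J = \omega^{<\omega}$ and $I = J = \omega \times \omega$, respectively. The change of index structure is by compactness.

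\subsection{Treeless theories}

Consider the finite lexicographically ordered meet-trees with a predicate $P$ naming some of the maximal nodes, and let $\mathcal{T}$ be their Fra\"iss\'e limit in the language $L_{0} \cup \{P\}$. The elements of $P$ are the \emph{leaves} of $\mathcal{T}$. The $L_{0}$-reduct of $\mathcal{T}$ has the same age as $\omega^{<\omega}$.

\begin{defn} \cite[Definition 3.11]{KRS}
The theory $T$ is \emph{treeless} if, for every $\mathcal{T}$-indexed indiscernible $(a_{\eta})_{\eta \in \mathcal{T}}$ and every $\xi \in \mathcal{T}$, the sequence $(a_{\eta} : \eta \in P,\ \xi \unlhd \eta)$, ordered by $<_{lex}$, is indiscernible over $a_{\xi}$.
\end{defn}

\begin{exmp} \label{binary}
Suppose $T$ is \emph{binary}, so that the type of a tuple is determined by the types of its pairs of coordinates. Then $T$ is treeless, as observed in \cite{KRS}. Indeed, all increasing pairs of leaves of $\mathcal{T}$ have the same quantifier-free type, and so do all pairs $(\xi,\eta)$ with $\eta$ a leaf strictly above $\xi$.
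\end{exmp}

\section{Indiscernible arrays in treeless theories} \label{array section}

The aim of this section is to upgrade array indiscernibility to order indiscernibility. The following lemma is our only direct appeal to the definition of treelessness.

\begin{lem} \label{flattening}
Suppose $T$ is treeless and $(e_{\eta},u_{\eta})_{\eta \in \omega^{<\omega}}$ is any family. Then there are a tuple $e$ and an indiscernible sequence $(a_{s})_{s \in \Z \times \omega}$ over $e$ with the following property: whenever $\vDash \theta(e,a_{\overline{s}})$, there are $\nu \in \omega^{<\omega}$ and a tuple $\overline{\eta}$ from $U_{\nu}$, of the same shape as $\overline{s}$, such that $\vDash \theta(e_{\nu},u_{\overline{\eta}})$.
\end{lem}

\begin{proof}
By Fact \ref{modeling}, there is a family $(e'_{\eta},u'_{\eta})_{\eta \in \mathcal{T}}$ which, with respect to $L_{0}$, is indiscernible and locally based on the given one. It is \emph{a fortiori} indiscernible with respect to $L_{0} \cup \{P\}$. Fix $\xi \in \mathcal{T} \setminus P$ and put $e = e'_{\xi}$. By treelessness, the tuples $u'_{\mu}$, for $\mu$ a leaf above $\xi$, form an indiscernible sequence over $e$. Let $(a_{s})_{s \in \Z \times \omega}$ be an indiscernible sequence over $e$ with the same EM-type over $e$.

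Suppose $\vDash \theta(e,a_{\overline{s}})$. Since $\mathcal{T}$ is universal and homogeneous, some tuple $\overline{\mu}$ of leaves in $U_{\xi}$ has the shape of $\overline{s}$. In particular it has the same order type, so $\vDash \theta(e'_{\xi},u'_{\overline{\mu}})$. Local basedness gives $(\nu,\overline{\eta})$ in $\omega^{<\omega}$ with the quantifier-free $L_{0}$-type of $(\xi,\overline{\mu})$ such that $\vDash \theta(e_{\nu},u_{\overline{\eta}})$. Then $\overline{\eta}$ lies in $U_{\nu}$ and has the required shape.
\end{proof}

\begin{prop} \label{collapse}
Suppose $T$ is treeless and $I \subseteq \Z$ is infinite. If $(a_{s})_{s \in I \times \omega}$ is an indiscernible sequence over $\emptyset$ and an indiscernible array over $E$, then it is an indiscernible sequence over $E$.
\end{prop}

\begin{proof}
We may assume that $E$ is a finite tuple $e$. For each shape $\sigma$, let $p_{\sigma}$ be the common type of the tuples $(e,a_{\overline{s}})$ with $\overline{s}$ of shape $\sigma$. We must show that $p_{\sigma}$ depends only on the order type underlying $\sigma$.

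Let $(u_{\eta})_{\eta \in \omega^{<\omega}}$ be an indiscernible sequence with respect to $<_{lex}$, having the same EM-type over $\emptyset$ as $(a_{s})_{s \in I \times \omega}$. For each $\nu \in \omega^{<\omega}$, there is some $e_{\nu}$ such that
\[
(e_{\nu},u_{\overline{\eta}}) \vDash p_{\sigma} \quad \text{whenever } \overline{\eta} \text{ is a tuple of shape } \sigma \text{ in } U_{\nu}.
\]
To meet this requirement for a single $\overline{\eta}$, pick $\overline{s}$ of the same shape and take the image of $e$ under an automorphism sending $a_{\overline{s}}$ to $u_{\overline{\eta}}$. The requirement for $\overline{\eta}$ implies those for its subtuples, so all of them can be met at once by compactness.

Apply Lemma \ref{flattening} to $(e_{\eta},u_{\eta})_{\eta \in \omega^{<\omega}}$, obtaining $e'$ and $(a'_{s})_{s \in \Z \times \omega}$. If $\overline{s}$ has shape $\sigma$, then every formula true of $(e',a'_{\overline{s}})$ is true of some realization of the complete type $p_{\sigma}$. Hence $p_{\sigma} = \tp(e',a'_{\overline{s}})$. This depends only on the order type of $\overline{s}$, because $(a'_{s})_{s \in \Z \times \omega}$ is an indiscernible sequence over $e'$.
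\end{proof}

We will apply this with a parameter attached to each row.

\begin{cor} \label{two sides}
Suppose $T$ is treeless, $(a_{s})_{s \in \Z \times \omega}$ is an indiscernible sequence, and $(e_{i})_{i \in \Z}$ is any family. After replacing $(a_{i,j},e_{i})_{(i,j) \in \Z \times \omega}$ with an array of the same form locally based on it, we may assume in addition that, for all $k \in \Z$:
\begin{enumerate}
\item $A_{\geq k}$ is an indiscernible sequence over $e_{<k}$.
\item $A_{\leq k}$ is an indiscernible sequence over $e_{>k}$.
\end{enumerate}
\end{cor}

\begin{proof}
Use Fact \ref{modeling} to pass to an indiscernible array. By local basedness, the first coordinates still form an indiscernible sequence and the second coordinates are still constant along each row. Two tuples of the same shape from the rows $\geq k$ continue to have the same shape when a fixed tuple from the rows $<k$ is adjoined to both. Thus $A_{\geq k}$ is an indiscernible array over $e_{<k}$. Similarly, $A_{\leq k}$ is an indiscernible array over $e_{>k}$. Now apply Proposition \ref{collapse}.
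\end{proof}

\section{From \texorpdfstring{NSOP$_{3}$}{NSOP3} to simple} \label{main section}

We now prove the theorem, after recalling the two properties involved.

\begin{defn}
\leavevmode
\begin{enumerate}
\item A formula $\varphi(x;y)$ has the \emph{$k$-tree property} if there are $(t_{\eta})_{\eta \in \omega^{<\omega}}$ such that $\{\varphi(x;t_{\eta | n}) : n < \omega\}$ is consistent for each $\eta \in \omega^{\omega}$, while $\{\varphi(x;t_{\nu^{\frown}\langle i \rangle}) : i < \omega\}$ is $k$-inconsistent for each $\nu \in \omega^{<\omega}$. The theory $T$ is \emph{simple} if no formula has the $k$-tree property for any $k$.
\item The theory $T$ has \emph{SOP$_{3}$} if there are a formula $R(v,v')$ and tuples $(g_{i})_{i<\omega}$ such that $\vDash R(g_{i},g_{j})$ for all $i<j$, while $R(v_{0},v_{1}) \wedge R(v_{1},v_{2}) \wedge R(v_{2},v_{0})$ is inconsistent. Otherwise, $T$ is \emph{NSOP$_{3}$}.
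\end{enumerate}
\end{defn}

\begin{fact} \label{two} \cite[Section III.7]{She90}
If $T$ is not simple, then some formula has the $2$-tree property.
\end{fact}

For instance, this is contained in the statement that a non-simple theory has $2$-TP$_{1}$ or $2$-TP$_{2}$, each of which is a special case of the $2$-tree property; see \cite[Theorem III.7.11]{She90} and \cite[Section 5]{KKS}.

Once $\varphi(x;y)$ is fixed, we write $[d]$ for the definable set $\varphi(\mathbb{M};d)$.

\begin{lem} \label{rows}
Suppose $T$ is treeless and $\varphi(x;y)$ has the $2$-tree property. Then there are an indiscernible sequence $(a_{s})_{s \in \Z \times \omega}$ and tuples $(d_{k})_{k \in \Z}$ such that
\begin{equation} \label{D} \tag{D}
A_{k} \subseteq [d_{k}] \quad \text{and} \quad [d_{i}] \cap [d_{k}] = \emptyset \qquad \text{for all } i<k.
\end{equation}
\end{lem}

\begin{proof}
Let $(t_{\eta})_{\eta \in \omega^{<\omega}}$ witness the $2$-tree property, and choose $u_{\eta} \in \bigcap_{\mu \unlhd \eta} [t_{\mu}]$ for each $\eta \in \omega^{<\omega}$. Lemma \ref{flattening}, with each $e_{\eta}$ empty, gives an indiscernible sequence $(a_{s})_{s \in \Z \times \omega}$.

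Fix a finite tuple $\overline{s}$ from $\Z \times \omega$. Let $\theta(x_{\overline{s}})$ be the formula saying that there exist $y_{k}$, one for each row $k$ met by $\overline{s}$, such that the sets $[y_{k}]$ are pairwise disjoint and $x_{k,j} \in [y_{k}]$ for every entry $(k,j)$ of $\overline{s}$. If a tuple $\overline{\eta}$ from some $U_{\nu}$ has the shape of $\overline{s}$, then $\vDash \theta(u_{\overline{\eta}})$, with witnesses among the $t_{\nu^{\frown}\langle i \rangle}$. The conclusion of Lemma \ref{flattening}, applied to $\neg\theta$, therefore shows that $\vDash \theta(a_{\overline{s}})$. Since $\overline{s}$ was arbitrary, the tuples $d_{k}$ exist by compactness.
\end{proof}

\begin{thm} \label{main}
Every treeless NSOP$_{3}$ theory is simple.
\end{thm}

\begin{proof}
Suppose $T$ is treeless and not simple. By Fact \ref{two} and Lemma \ref{rows}, there are a formula $\varphi(x;y)$, an indiscernible sequence $(a_{s})_{s \in \Z \times \omega}$, and tuples $(d_{k})_{k \in \Z}$ satisfying \eqref{D}.

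First we widen the sets $[d_{k}]$ to the right. Apply Corollary \ref{two sides} with $e_{i} = d_{i}$. This preserves \eqref{D}, since each of its clauses asserts a fixed formula at all index tuples of certain shapes. We claim that there are tuples $(c_{k})_{k \in \Z}$ such that
\begin{equation} \label{C} \tag{C}
A_{\geq k} \subseteq [c_{k}] \quad \text{and} \quad [d_{i}] \cap [c_{k}] = \emptyset \qquad \text{for all } i<k.
\end{equation}
Fix $k$ and a finite subsequence $F$ of $A_{\geq k}$. As $A_{\geq k}$ is an indiscernible sequence over $d_{<k}$, some $\tau \in \mathrm{Aut}(\mathbb{M}/d_{<k})$ sends a finite subsequence of $A_{k}$ to $F$. By \eqref{D}, the set $[\tau(d_{k})]$ contains $F$ and is disjoint from $[d_{i}]$ for all $i<k$. So $c_{k}$ exists by compactness.

Next we widen the sets $[d_{k}]$ to the left. Apply Corollary \ref{two sides} again, this time with $e_{i} = (d_{i},c_{i})$. As before, \eqref{D} and \eqref{C} are preserved. We claim that there are tuples $(b_{k})_{k \in \Z}$ such that
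\begin{equation} \label{B} \tag{B}
A_{\leq k} \subseteq [b_{k}] \quad \text{and} \quad [b_{k}] \cap [c_{j}] = \emptyset \qquad \text{for all } k<j.
\end{equation}
Fix $k$ and a finite subsequence $F$ of $A_{\leq k}$. As $A_{\leq k}$ is an indiscernible sequence over $c_{>k}$, some $\tau \in \mathrm{Aut}(\mathbb{M}/c_{>k})$ sends a finite subsequence of $A_{k}$ to $F$. The set $[\tau(d_{k})]$ contains $F$ by \eqref{D}, and it is disjoint from $[c_{j}]$ for all $j>k$ by \eqref{C}. So $b_{k}$ exists by compactness.

Finally, put $g_{i} = (a_{i,0},b_{i},c_{i})$ and let $R(xyz,x'y'z')$ be the formula expressing
\[
x \in [y'] \quad \wedge \quad x' \in [z] \quad \wedge \quad [y] \cap [z'] = \emptyset.
\]
By \eqref{B} and \eqref{C}, we have $\vDash R(g_{i},g_{j})$ for all $i<j$. If $v_{l} = (x_{l},y_{l},z_{l})$ for $l<3$, then $R(v_{0},v_{1})$ gives $x_{0} \in [y_{1}]$ and $R(v_{2},v_{0})$ gives $x_{0} \in [z_{2}]$, whereas $R(v_{1},v_{2})$ gives $[y_{1}] \cap [z_{2}] = \emptyset$. These cannot all hold, so $T$ has SOP$_{3}$.
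\end{proof}

\begin{rem}
In \cite[Definition 7.1]{KRS}, SOP$_{3}$ is defined by an equivalent condition on two formulas, and \eqref{B} and \eqref{C} give that condition directly. For each $k$, the tuple $a_{k,0}$ realizes
\[
\{\varphi(x;c_{i}) : i \leq k\} \cup \{\varphi(x;b_{j}) : j>k\},
\]
while $\{\varphi(x;b_{i}),\varphi(x;c_{j})\}$ is inconsistent for $i<j$. Thus, in a treeless theory, this pattern occurs among the instances of \emph{every} formula with the $2$-tree property. The last paragraph of the proof is the standard passage from the pattern to a relation without $3$-cycles; compare \cite[Claim 2.19]{She96} and \cite[Lemma 2.3]{Che}.
\end{rem}

The following statement contains Theorems 6.5, 6.8, and 7.10 and Corollary 7.12 of \cite{KRS}.

\begin{cor}
For a treeless theory, simplicity, NSOP$_{1}$, NSOP$_{2}$, and NSOP$_{3}$ are all equivalent. This applies in particular to every binary theory.
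\end{cor}

\begin{proof}
In any theory, SOP$_{3}$ implies SOP$_{2}$, which implies SOP$_{1}$, which implies non-simplicity \cite[Section 2]{DS}. For treeless theories, Theorem \ref{main} closes the circle. Binary theories are treeless by Example \ref{binary}.
\end{proof}

\end{document}
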